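\documentclass[12pt,a4paper,reqno,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb,geometry,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand\BR{\mathbb{R}}
\newcommand\BC{\mathbb{C}}
\newcommand\BM{\mathbb{M}}
\newcommand\CA{\mathcal{A}}
\newcommand\CF{\mathcal{F}}
\newcommand\CG{\mathcal{G}}
\newcommand\CH{\mathcal{H}}
\newcommand\CN{\mathcal{N}}
\newcommand\CQ{\mathcal{Q}}
\newcommand\CX{\mathcal{X}}
\newcommand\CY{\mathcal{Y}}
\newcommand\FM{\mathfrak{M}}
\newcommand\vph{\varphi}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\title{Non-uniqueness in the Plateau problem for\\ calibrated currents}
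\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a calibrated integral current need not be the only solution of its Plateau problem. For every $m\ge3$ there is a bounded sequence of flat round special Lagrangian discs in $\BC^m$, with disjoint boundary spheres of finite total area, such that the sum of the spheres bounds uncountably many special Lagrangian integral currents. Uniqueness therefore fails for the associative and Cayley calibrations as well. The dimensions are optimal: uniqueness holds for all constant calibrations on $\BR^n$ if and only if $n\le5$, and for all constant calibrations of degree $k$ if and only if $k\le 2$.
\end{abstract}

\maketitle

\section{\textbf{Introduction}}

By the work of Federer and Fleming \cite{FF60}, every compactly supported integral cycle of positive dimension in $\BR^n$ bounds an integral current of least mass. There may be many minimizers, although there is only one for a generic boundary \cite{Mor82,CMMS}. The main tool for identifying the minimizers of a specific boundary is a \emph{calibration}, that is, a closed form of comass one \cite{HL82}. A calibrated current is minimizing, and every other minimizer with its boundary is calibrated by the same form. It is natural to ask whether a calibrated current is in fact the only minimizer.

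Two theorems suggest that it is. The first concerns K\"ahler calibrations. Harvey and Shiffman \cite{HS74} proved, under a hypothesis on the support which was later removed by Alexander \cite{Ale97}, that a rectifiable cycle with complex tangent planes is a holomorphic chain. Applied to a difference of two minimizers, this gives uniqueness for arbitrary boundaries. The second concerns arbitrary smooth calibrations. Dimler and Lee \cite{DL25} proved uniqueness when the boundary is a closed connected $C^{3,\alpha}$ submanifold. A calibrated plane is determined by any of its hyperplanes, so two minimizers have the same Cauchy data, and they conclude using the boundary regularity theory of \cite{DDHM} and Morgan's unique continuation argument \cite{Mor82}. A similar argument was used for an almost K\"ahler example in \cite[Section 2]{DDH}.

The Cauchy data agree, in a weak sense, for every integral boundary (see Section~\ref{cauchy}). One might therefore expect the regularity hypothesis to be a limitation of the method, as it is in the K\"ahler case. We show that it is not. Write $\Omega=dz_1\wedge\dots\wedge dz_m$, and call a current in $\BC^m$ \emph{special Lagrangian} if it is calibrated by $\re\Omega$.

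\begin{thm}[Non-uniqueness in the Oriented Plateau Problem]\label{main}
Let $m\ge3$. There is a bounded sequence of closed round $m$-discs $D_i$, each contained in an affine special Lagrangian plane of $\BC^m$, with the following properties.
\begin{enumerate}
\item The spheres $\partial D_i$ are pairwise disjoint, and their radii satisfy $\sum_i\rho_i^2<\infty$. In particular, $T=\sum_i[[D_i]]$ is a compactly supported special Lagrangian integral current.
\item The set $\spt T\setminus\bigcup_iD_i$ is $\CH^2$-null.
\item There are $2^{\aleph_0}$ distinct compactly supported special Lagrangian integral currents $T'$ with $\partial T'=\partial T$.
\end{enumerate}
\end{thm}

Every $T'$ in the theorem solves the Plateau problem for $\partial T$. Let us say that \emph{uniqueness holds} for a calibration $\vph$ on $\BR^n$ if each compactly supported integral current calibrated by $\vph$ is the only compactly supported mass-minimizing integral current with its boundary.

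\begin{thm}\label{range}
Let $1\le k\le n-1$.
\begin{enumerate}
\item If $\min\{k,n-k\}\le2$, uniqueness holds for every constant calibration of degree $k$ on $\BR^n$.
\item If $3\le k\le n/2$, it fails for some constant calibration of degree $k$ on $\BR^n$. It fails for the special Lagrangian calibration of $\BC^m$ when $m\ge3$, for the associative calibration, and for the Cayley calibration.
\end{enumerate}
Thus uniqueness holds for all constant calibrations on $\BR^n$ exactly when $n\le5$, and for all constant calibrations of degree $k$ on Euclidean spaces exactly when $k\le2$.
\end{thm}

Part (1) is a short consequence of Alexander's theorem, and the new content is part (2). Taking $T'-T$ also shows that the Harvey--Shiffman--Alexander theorem has no special Lagrangian analogue.

\begin{cor}\label{cycle}
For $m\ge3$ there is a non-zero compactly supported integral $m$-cycle in $\BC^m$ whose unoriented tangent planes are almost all special Lagrangian.
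\end{cor}

The proof is best described in the language of electrostatics. To first order, a special Lagrangian perturbation of a disc is the gradient graph of a harmonic potential. A small Lawlor neck \cite{Law89} at the intersection of two discs acts as a pair of opposite point charges, one on each disc. We need a system of necks whose potentials vanish near the boundary of every disc. Finitely many charges cannot have this effect. Infinitely many can, as Wolff \cite{Wol21} discovered for series of simple fractions. However, each charge has a partner on another disc, which must be screened in turn, and the discs introduced in this process must have finite total boundary area.

The obstruction comes from functions on $\BC^m$ that are harmonic on every special Lagrangian plane. For $m=2$ these form an infinite-dimensional space. For $m\ge3$ they are polynomials of degree at most two, by a theorem of Fu \cite{Fu95}. We use this to construct a finite network of planes on which the multipole moments up to any order $N$ can be prescribed, subject only to the quadratic obstructions. A chain of small copies of this network then screens a given source, with an error that decreases like the $N$-th power of the scale. The cost is a power of the scale which \emph{does not depend on $N$}. For $N$ large this allows us to superpose infinitely many generations of discs and solve the nonlinear problem by a single fixed point argument.

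The gluing of finitely many Lawlor necks, and the need for the neck sizes to form a positive flow on a directed graph, are known from work of Butscher \cite{But04}, Joyce \cite{Joy03} and D.~Lee \cite{Lee04}. Section~3 is a variant of that analysis.

Section~2 collects facts about special Lagrangian graphs, moment maps and Lawlor necks. Section~3 replaces a neck by a source term in the graph equation. Section~4 constructs the networks and proves the linear estimate. Section~5 proves both theorems and discusses their sharpness.

\section{\textbf{Preliminaries}}

Fix $m\ge3$ and a H\"older exponent $\alpha\in(0,1)$. Let $J$ and $\omega$ be the complex structure and the K\"ahler form of $\BC^m$. We write $B_R$ for the open ball of radius $R$ about the origin. Unless stated otherwise, a \emph{plane} is an affine special Lagrangian $m$-plane with its calibrated orientation.

\subsection{Special Lagrangian graphs}
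Let $u$ be a $C^2$ function on a plane $P$ and let $A\subset P$. We denote by $\Sigma(u,A)$ the push-forward of $[[A]]$ by $x\mapsto x+J\nabla u(x)$. This map pulls $\omega$ back to zero and $\Omega$ back to $\det(I+iD^2u)\,dx$. Put
\[
F(u):=\im\det(I+iD^2u)=\Delta u+\CQ(u).
\]
Here $\CQ(u)$ is a polynomial in $D^2u$ whose terms all have degree at least three. When $|D^2u|$ is small, the graph is special Lagrangian exactly where $F(u)=0$ \cite[Chapter III]{HL82}. Dilating the graph by $t$ replaces $u$ by $t^2u(\cdot/t)$ and $F(u)$ by $F(u)(\cdot/t)$.

Let $\Phi=-c_m|x|^{2-m}$ be the fundamental solution of $\Delta$ in dimension $m$. Fix a smooth radial function $0\le\chi\le1$ on $\BC^m$, equal to one on $B_{1/2}$ and compactly supported in $B_1$. On a linear plane define $\psi$ by $\Delta(\chi\Phi)=\delta_0-\psi$. Then $\psi$ is smooth, radial, supported in $B_1$, and has integral one. Consequently
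\begin{equation}\label{mean}
\int\psi h=h(0)\qquad\text{for every harmonic function }h.
\end{equation}

\subsection{Moment maps}
Let $\FM$ be the space spanned by the real affine functions and the functions $\sum a_{jk}z_j\bar z_k$ with $(a_{jk})$ Hermitian and traceless. These are the Hamiltonians of the action of $SU(m)\ltimes\BC^m$. The space $\FM$ is invariant under translations and dilations. The next two lemmas are known (see \cite{HL82,Fu95}), and we include their short proofs.

\begin{lem}\label{conservation}
If $S$ is a compactly supported integral $m$-cycle with Lagrangian tangent planes, then $S(\mu\im\Omega)=0$ for all $\mu\in\FM$.
\end{lem}

\begin{proof}
Write $d\mu=\iota_X\omega$. The flow of $X$ preserves $\Omega$, so $\iota_X\im\Omega=d\gamma$ for some form $\gamma$. Contracting $\omega\wedge\im\Omega=0$ with $X$ shows that $\mu\im\Omega+\omega\wedge\gamma$ is closed, hence exact. The second summand vanishes on Lagrangian planes.
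\end{proof}

For a linear plane $P$, let $\Delta_Ph$ denote the trace of $D^2h$ on $P$.

\begin{lem}\label{fu}
A real polynomial $h$ on $\BC^m$ satisfies $\Delta_Ph\equiv0$ for all linear planes $P$ if and only if $h\in\FM$.
\end{lem}

\begin{proof}
Write the Hessian of $h$ at a point as the quadratic form $a(z,\bar z)+\re b(z,z)$, with $a$ Hermitian and $b$ complex symmetric. Let $(v_k)$ be a special unitary basis and let $\sum\theta_k=0$. The trace of the Hessian on the plane spanned by the vectors $e^{i\theta_k}v_k$ is
\[
\tr a+\re\sum_ke^{2i\theta_k}b(v_k,v_k).
\]
Since $m\ge3$, the characters $1$ and $e^{\pm2i\theta_k}$ of the torus $\{\sum\theta_k=0\}$ are distinct. All these traces therefore vanish if and only if $\tr a=0$ and $b=0$. If $b=0$ at every point, then all third derivatives of $h$ vanish, because each has two holomorphic or two antiholomorphic indices.
\end{proof}

\subsection{Lawlor necks}
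If $P^+$ and $P^-$ are transverse linear planes, there are an oriented orthonormal basis $(v_k)$ of $P^+$ and angles $\phi_k\in(0,\pi)$ such that the vectors $e^{i\phi_k}v_k$ span $P^-$. The sum $\sum\phi_k$ is a multiple of $\pi$ and depends continuously on the pair. We write
\[
P^+\to P^-\quad\text{if}\quad\textstyle\sum_k\phi_k=\pi,
\]
and use the same notation for translates. This is an open condition. Since $m\ge3$, it excludes $P^-\to P^+$.

Suppose $P^+\to P^-$, and use coordinates given by $(v_k)$. For $a_1,\dots,a_m>0$ set
\[
\theta_k(s)=\int_{-\infty}^s\frac{a_k|t|\,dt}{(1+a_kt^2)\sqrt{\prod_l(1+a_lt^2)-1}}.
\]
Lawlor \cite{Law89} showed that the $a_k$ can be chosen so that $\theta_k(+\infty)=\phi_k$, and that
\[
\CN=\Big\{\big(e^{i\theta_k(s)}(a_k^{-1}+s^2)^{1/2}\xi_k\big)_{k=1}^m:\ s\in\BR,\ \xi\in\mathbb S^{m-1}\Big\}
\]
is then a smooth special Lagrangian submanifold asymptotic to $P^+\cup P^-$; see also \cite{Joy03}. Both $\theta_k(-s)$ and $\phi_k-\theta_k(s)$ equal $As^{-m}(1+O(s^{-2}))$ as $s\to+\infty$, where $A=m^{-1}(a_1\cdots a_m)^{-1/2}$. So the ends of $\CN$ are graphs of potentials $U^\pm$ over exterior domains in $P^\pm$, with $\nabla U^\pm=\pm A|x|^{-m}x+O(|x|^{-m-1})$. After dilating $\CN$ we have
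\begin{equation}\label{tail}
U^\pm=\pm\Phi+O(|x|^{-m}),
\end{equation}
with the corresponding estimates for all derivatives.

We use only finitely many directions of planes. Let $\Pi_k=e^{ik\pi/m}\BR^m$, suitably oriented. Every linear plane $P$ near $\BR^m$ lies on the cycle
\begin{equation}\label{loop}
P\to\Pi_1\to\Pi_2\to\dots\to\Pi_{m-1}\to P.
\end{equation}
The map $g\mapsto\Delta_{g\BR^m}$ is real analytic on the connected group $SU(m)$. Hence there is a finite set $\CG_0$ of linear planes satisfying \eqref{loop} such that the $\Delta_P$, $P\in\CG_0$, span the same space as all the $\Delta_P$. Fix
\[
\CG=\CG_0\cup\{\Pi_1,\dots,\Pi_{m-1}\}.
\]

\section{\textbf{Necks as point charges}}

The next proposition allows us to work with potentials that are regular across the intersection points. It replaces a neck by a source which is nearly $\pm q\psi$. Put
\[
\kappa=\frac1{4m}.
\]

\begin{prop}\label{neck}
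There are constants $c,C>0$ with the following property. Let $P^+\to P^-$ belong to $\CG$. Let $0<q\le c$, and let $v=(v^+,v^-)$ satisfy
\[
\|v\|:=\max_\pm\|v^\pm\|_{C^{2,\alpha}(P^\pm\cap B_2)}\le q^{1-\kappa}.
\]
To these data one can assign functions $g^\pm=g^\pm(q,v)$ on $P^\pm$, supported in $B_1$, so that:
\begin{enumerate}
\item $\|g^\pm\mp q\psi\|_{C^{0,\alpha}}\le Cq^{1+4\kappa}$.
\item The map $(q,v)\mapsto g^\pm$ is continuous from $\BR\times C^2$ to $C^0$.
\item If $F(v^\pm)=g^\pm$ in $P^\pm\cap B_1$, then there is a special Lagrangian integral current, supported in $B_2$, with the same boundary as
\[
\Sigma(v^+,P^+\cap B_1)+\Sigma(v^-,P^-\cap B_1).
\]
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: the equation on $\CN$.} By Weinstein's theorem \cite{Wei71} in its relative form, the inclusion of $\CN$ extends to a symplectic map $\Psi$ from a neighborhood of the zero section of $T^*\CN$ to $\BC^m$, given far out on the ends by
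\[
\Psi(y,\xi)=y+J(\nabla U^\pm(y)+\xi).
\]
Fix a positive volume form $\nu$ on $\CN$ equal to $dy$ on the ends, and define $\CF$ by $(\Psi\circ d\phi)^*\im\Omega=\CF(\phi)\nu$. Then $\CF(0)=0$, and $\CF(\phi)=F(U^\pm+\phi)$ on the ends.

Let $\beta=\frac52-m\in(2-m,0)$, and let $C^{k,\alpha}_\beta(\CN)$ be the usual weighted H\"older space of functions of order $O(|y|^\beta)$. The map $\CF:C^{2,\alpha}_\beta\to C^{0,\alpha}_{\beta-2}$ is smooth near zero. Its derivative at zero is $(d\mathrm{vol}_\CN/\nu)\Delta_\CN$. On a connected asymptotically Euclidean $m$-manifold the Laplacian is an isomorphism between these spaces for $2-m<\beta<0$ (see \cite{LM85} and \cite[Section 9]{LP87}). Thus $\CF$ is bi-Lipschitz on a closed ball $\mathcal B$ about zero, and $\CF(\mathcal B)$ is a neighborhood of zero. We take $\mathcal B$ so small that $(\Psi\circ d\phi)^*\re\Omega>0$ for $\phi\in\mathcal B$.

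\emph{Step 2: the neck in a background potential.} Put $t=q^{1/m}$, so that $\|v\|\le t^{m-1/4}$. On $P^\pm$ define
\[
V(y)=t^{-2}\chi(ty/2)\big(v^\pm(ty)-v^\pm(0)\big).
\]
Let $\zeta$ be a fixed cutoff on $\CN$ which is supported in the ends and equals one outside a compact set. Since $V$ is supported in $|y|\le2/t$,
\[
\|\zeta V\|_{C^{2,\alpha}_\beta}\le Ct^{\beta-2}\|v\|\le Ct^{1/4}.
\]
We claim that
\begin{equation}\label{residual}
\|\CF(\zeta V)-\zeta F(V)\|_{C^{0,\alpha}_{\beta-2}}\le Ct^{-1}\|v\|.
\end{equation}
On a fixed compact set, $V(0)=0$ gives $\|V\|_{C^{2,\alpha}}\le Ct^{-1}\|v\|$, which suffices. Where $\zeta=1$ the expression equals $\CQ(U^\pm+V)-\CQ(U^\pm)-\CQ(V)$. Each of its terms contains a factor $D^2U^\pm=O(|y|^{-m})$ and a factor $D^2V=O(\|v\|)$, and these bounds hold in scale-invariant H\"older norms. Since $-m<\beta-2$, the claim follows.

If $c$ is small, there is therefore a unique $\phi=\zeta V+w\in\mathcal B$ with
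\begin{equation}\label{inner}
\CF(\phi)=\zeta F(V),
\end{equation}
and $\|w\|_{C^{2,\alpha}_\beta}\le Ct^{-1}\|v\|$ by \eqref{residual}.

\emph{Step 3: the sources.} On the annulus $\frac14\le|x|\le1$ in $P^\pm$ put $W^\pm(x)=t^2(U^\pm+w)(x/t)$. By \eqref{tail} and $m\ge3$,
\begin{equation}\label{Wbound}
\|W^\pm\mp q\Phi\|_{C^{2,\alpha}}\le Ct^{m+2}+Ct^{1-\beta}\|v\|\le Ct^{m+1}=Cq^{1+4\kappa}.
\end{equation}
Equation \eqref{inner} says that $F(v^\pm+W^\pm)=F(v^\pm)$ on this annulus. Hence
\[
g^\pm:=F(v^\pm)-F(v^\pm+\chi W^\pm)
\]
vanishes near both of its boundary spheres, and we extend it by zero. It differs from $-\Delta(\chi W^\pm)$ by $O(q^{3-3\kappa})$ in $C^{0,\alpha}$. So \eqref{Wbound} gives (1).

Suppose $(q_n,v_n)\to(q,v)$ in $\BR\times C^2$. Any subsequence of the corresponding $\phi_n$ has a further subsequence converging in $C^2_{\rm loc}$ to a solution of \eqref{inner} in $\mathcal B$. That solution is unique, which proves (2).

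Finally, suppose $F(v^\pm)=g^\pm$ in $B_1$. Then $F(V)=0$ for $|y|\le1/(2t)$. By \eqref{inner}, the map $t\,\Psi\circ d\phi$ is a special Lagrangian immersion of the part of $\CN$ obtained by truncating both ends at that radius. Over $\frac14\le|x|\le\frac12$ its ends are the graphs of $v^\pm+W^\pm$. We continue them to $|x|=1$ by the graphs of $v^\pm+\chi W^\pm$. These are special Lagrangian, because $F(v^\pm+\chi W^\pm)=F(v^\pm)-g^\pm=0$. This proves (3).
\end{proof}

\section{\textbf{Networks of planes}}

Fix an integer $N\ge2$. For a plane $P$, let $H(P)$ be the space of harmonic polynomials on $P$ of degree at most $N$. From now on the constants $c,C$ may depend on $m$, $N$ and the choices made so far. It is essential that the \emph{exponents} in Proposition~\ref{screen} do not depend on $N$.

\subsection{A finite network with no hidden obstructions}

\begin{defn}
A \emph{network} consists of finitely many planes $(P_i)_{i\in I}$, parallel to members of $\CG$, and a set $E$ of \emph{junctions}. A junction is a pair $e=(e^+,e^-)\in I\times I$ with $P_{e^+}\to P_{e^-}$. We write $x_e$ for the intersection point of these two planes. A \emph{flow} is a vector $q\in\BR^E$. It defines the functionals
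\[
\sigma_i(q)=\sum_{e^+=i}q_e\delta_{x_e}-\sum_{e^-=i}q_e\delta_{x_e}\in H(P_i)^*.
\]
A family $\xi=(\xi_i)$, with $\xi_i\in H(P_i)^*$, is \emph{balanced} if $\sum_i\xi_i(\mu|_{P_i})=0$ for every $\mu\in\FM$.
\end{defn}

The family $\sigma(q)=(\sigma_i(q))$ is always balanced. We give flows and families the maximum norm. If $P_i$ has a base point, we give $H(P_i)^*$ the norm dual to the supremum norm on the unit ball about that point.

Fix $\rho\ge4$ so large that a ball of radius $\rho/4$ in $\BC^m$ cannot be covered by the $6$-neighborhoods of $4|\CG|$ planes. A \emph{perturbation} of a network with base points is obtained by translating each plane, with its base point, by a vector of length at most $\rho$. The vectors may differ from plane to plane. Let $Z_e$ be the set of positions of $x_e$ in all perturbations.

\begin{lem}[The Block]\label{block}
There is a network with base points $o_i\in P_i$ whose graph $(I,E)$ is connected, in which all directions of $\CG$ occur, and in which any two planes meet in at most one point, such that:
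\begin{enumerate}
\item In every perturbation, each balanced $\xi$ equals $\sigma(q)$ for a flow $q$ depending linearly on $\xi$, with $|q|\le C|\xi|$. Moreover, $\sigma(q)=0$ has a solution in $[1,C]^E$.
\item Let $y_e,y'_e\in Z_e$ for $e\in E$. Each $\Lambda\in\FM^*$ equals $\sum_eq_e\delta_{y_e}$ for some $q$ depending linearly on $\Lambda$, with $|q|\le C|\Lambda|$. The functional $\sum_e\delta_{y'_e}\in\FM^*$ has a representation of this form with $q\in[\frac12,2]^E$.
\item $\dist(Z_e,Z_{e'})\ge5$ whenever $e\ne e'$.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{Step 1: a degenerate network.} Choose a basis of each member of $\CG$. Let $b_1,\dots,b_\nu$ be the list of all these vectors, together with their components in the splitting $\BC^m=\Pi_1\oplus\Pi_2$. Each $b_l$ lies in a member of $\CG$, and the group generated by the $b_l$ is invariant under the two projections. Set
\[
G_M=\Big\{\sum_ln_lb_l:\ n_l\in\mathbb Z,\ |n_l|\le M\Big\}.
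\]
Let $X_1\subset\Pi_1$ and $X_2\subset\Pi_2$ be the projections of $G_N$. Choose $M\ge N$ so that
\[
G_N\subset X_1+X_2\subset G_M.
\]
Take all the planes $x+P$ with $x\in G_M$ and $P\in\CG$, each counted once. The junctions are the arrows in the translates of the cycles \eqref{loop} by the points of $G_M$. The graph is connected: all planes through a point of $G_M$ are linked by these cycles, and two points of $G_M$ differing by some $b_l$ lie on a common plane.

The unit flow around one translated cycle has $\sigma=0$, since all its junctions are at the same point. Summing over the cycles gives a strictly positive flow in $\ker\sigma$. Note also that $G_M$ contains a $2m$-dimensional grid with $2M+1$ points on each side. So a polynomial of degree at most $2N$ on $\BC^m$ is determined by its values at the junction points. Likewise, one on $P_i$ is determined by its values on $P_i\cap G_M$.

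\emph{Step 2: the image of $\sigma$.} To prove that $\sigma$ maps onto the balanced families, we compute the kernel of its transpose. Let $h_i\in H(P_i)$ satisfy $h_{e^+}(x_e)=h_{e^-}(x_e)$ for all $e$. We must find $\mu\in\FM$ with $h_i=\mu|_{P_i}$ for all $i$.

The $h_i$ define a single function $h$ on $G_M$. On the product set $X_1+X_2$ it is, in each of the two variables separately, the restriction of a polynomial of degree at most $N$. It therefore agrees on $X_1+X_2$ with a polynomial $\mu$ on $\BC^m$ of degree at most $2N$. Consider
\[
(n_1,\dots,n_\nu)\mapsto(h-\mu)\Big(\sum_ln_lb_l\Big),\qquad |n_l|\le M.
\]
This function is a polynomial of degree at most $2N$ in each $n_l$, because $b_l$ lies in a member of $\CG$. It vanishes when all $|n_l|\le N$, so it vanishes identically. Thus $h=\mu$ on $G_M$, and $h_i=\mu|_{P_i}$ for every $i$. For $P\in\CG$ it follows that $\Delta_P\mu$ vanishes on $G_M$, hence everywhere. Lemma~\ref{fu} and the choice of $\CG_0$ give $\mu\in\FM$.

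\emph{Step 3: perturbation.} Translate the planes independently by small vectors, and identify the spaces $H(P_i)$ by translation. Evaluation at the junction points remains injective on $\FM$. The kernel of the transpose of $\sigma$ still contains a copy of $\FM$, and by upper semicontinuity of its dimension it contains nothing else. So $\sigma$ has locally constant rank and still maps onto the balanced families. It has locally bounded right inverses, and its kernel varies continuously and still contains a strictly positive flow.

Given two distinct junctions, some plane belongs to the first and not to the second. Translating that plane moves only the first of the two junction points. Generic small translations therefore make all the $x_e$ distinct. They also make non-transverse planes disjoint. Fix such a network.

For further translations of length at most a small $\del$, statements (1) and (2) hold with uniform constants, and the sets $Z_e$ are a positive distance apart. For the last assertion of (2), apply the first assertion to the small functional $\sum_e(\delta_{y'_e}-\delta_{y_e})$. Finally, dilate the network by a large factor. This makes the permitted length at least $\rho$ and gives (3).
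\end{proof}

\subsection{Screening a source}

We need a standard multipole estimate.

\begin{lem}\label{multipole}
Let $s>0$ and $L\ge1$. Suppose that $f$ is supported in $\{|y|\le Ls\}\subset\BR^m$, that $|f(y)|\le(1+|y|/s)^{-N}$, and that $\int fh=0$ for all $h\in H(\BR^m)$. Then
\[
|\Phi*f(x)|\le Cs^2L^m(1+|x|/s)^{-N}.
\]
\end{lem}

\begin{proof}
We may take $s=1$. Since $\int_{|y|\le L}|\Phi(x-y)|\,dy\le CL^2$, we may also assume $|x|\ge2$. The Taylor polynomial $p_x$ of degree $N$ of $y\mapsto\Phi(x-y)$ at zero is harmonic, so we can subtract it from the kernel. For $|y|\le|x|/2$ the difference is at most $C|y|^N|x|^{-N}$. For $|y|\ge|x|/2$ we have $|p_x(y)|\le C|y|^N|x|^{-N}$ and $|f(y)|\le C|x|^{-N}$. Integrating these bounds proves the lemma.
\end{proof}

\begin{defn}
An \emph{$\ell$-configuration} is a non-empty family $(K_a)_{a\in\CA}$ of closed $m$-balls in planes $P_a$ parallel to members of $\CG$, such that $|\CA|\le\ell^{-2}$, any two of the planes meet in at most one point, and $\bigcup_aK_a$ is a connected subset of $B_2$.
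\end{defn}

We will enlarge an $\ell$-configuration to a network $((P_a)_{a\in\CA'},E')$, with $\CA'\supset\CA$. The indices in $\CA$ are called \emph{old} and the others \emph{new}. For a new index, $K_a$ will be a single point of $P_a$. Set
\[
r=\ell^{4m},\qquad s_a=\ell^2\ \text{ for old }a,\qquad s_a=r\ \text{ for new }a,
\]
and define
\[
\varpi_a(x)=1+\frac{\dist(x,K_a)}{s_a},\qquad K'_a=\{x\in P_a:\dist(x,K_a)\le s_a/\ell\}.
\]
For a function $u$ on a plane and $k\in\{0,2\}$, put
\[
[u]_{k,r,x}=r^{-k}\|u(x+r\,\cdot)\|_{C^{k,\alpha}(B_2)}.
\]
Let $\CX$ be the space of families $w=(w_a)_{a\in\CA'}$, and $\CY$ the space of families $f=(f_a)_{a\in\CA'}$ with $f_a=0$ outside $K'_a$, for which
\[
\|w\|_\CX=\max_a\sup_{x\in P_a}\varpi_a(x)^N[w_a]_{2,r,x},\qquad
\|f\|_\CY=\max_a\sup_{x\in P_a}\varpi_a(x)^N[f_a]_{0,r,x}
\]
are finite. We call $f$ \emph{balanced} if $\sum_a\int_{P_a}f_a\mu=0$ for all $\mu\in\FM$. A flow $q$ defines the source
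\[
\Theta(q)_a=\sum_{e^+=a}q_e\,\psi\Big(\frac{\cdot-x_e}r\Big)-\sum_{e^-=a}q_e\,\psi\Big(\frac{\cdot-x_e}r\Big).
\]

\begin{prop}[Screening]\label{screen}
For $\ell\le c$, every $\ell$-configuration has an enlargement with the following properties.
\begin{enumerate}
\item $|\CA'|\le C\ell^{-6m-2}$, and any two of the planes meet in at most one point. The set $\bigcup_{\CA'}K'_a$ is connected and lies within distance $\ell$ of $\bigcup_\CA K_a$.
\item Every $P_a$ has a junction. The closed balls of radius $2r$ in $P_a$ about the points of its junctions are pairwise disjoint and lie in $K'_a\cap\{\varpi_a\le C\}$. If $a$ is old, they do not meet $K_a$.
\item There are $q^0\in[\frac12,C]^{E'}$ and $w^0\in\CX$ with
\[
\Delta w^0=\Theta(q^0),\qquad\|w^0\|_\CX\le Cr^{-m-9}.
\]
\item There is a linear map $f\mapsto(w,q)$, defined for balanced $f\in\CY$ and continuous for uniform convergence, with
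\[
\Delta w=\Theta(q)+f,\qquad\|w\|_\CX+|q|\le Cr^{-m-9}\|f\|_\CY.
\]
\end{enumerate}
\end{prop}

\begin{proof}
Dilate by $1/r$, rescaling potentials as in Section~2.1 and keeping the same names. The norms and $\Theta$ are now defined at unit scale. The configuration lies in $B_{2/r}$, and $s_a$ equals $\ell^2/r$ for old indices and $1$ for new ones.

\emph{Step 1: terminals.} For each old $a$, choose a maximal $s_a$-separated set of \emph{centers} on the sphere $\{x\in P_a:\dist(x,K_a)=s_a\}$. There are at most $C\ell^{2-2m}$ centers on each plane. For each $P\in\CG$, fix a finite set $Y_P\subset P\cap B_{1/4}$ on which no non-zero element of $H(P)$ vanishes. The \emph{terminals} of a center $y\in P_a$ are the points of $y+s_aY_P$, where $P$ is the direction of $P_a$.

There are at most $C\ell^{-2m}$ terminals in all. Those on $P_a$ are at least $cs_a$ apart, and their distances from $K_a$ lie between $\frac34s_a$ and $\frac54s_a$. By scaling, each $\xi\in H(P_a)^*$ can be written, linearly in $\xi$, as a sum over the terminals $p$ of $y$:
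\begin{equation}\label{quad}
\xi=\sum_pt_p\delta_p,\qquad |t_p|\le C\sup\{\xi(h):\ |h(x)|\le1\text{ for }|x-y|\le s_a\}.
\end{equation}

\emph{Step 2: a chain of blocks.} Let $((P_i,o_i)_{i\in I},E)$ be the block of Lemma~\ref{block}. For each terminal $p\in P_a$, choose $i(p)\in I$ with $P_{i(p)}$ parallel to $P_a$. We claim that there are points $z_1,\dots,z_n$, with $n\le C\ell^{-6m-2}$ and within distance $C\ell^2/r$ of $\bigcup_\CA K_a$, such that:
\begin{itemize}
\item each terminal $p$ has its own index $k(p)$, with $z_{k(p)}+o_{i(p)}=p$;
\item $|z_{k+1}-z_k|\le\frac34\rho$;
\item $\dist(z_k-z_{k'},P)\ge6$ for all $P\in\CG$ when $0<|k-k'|\le2$.
\end{itemize}
Indeed, any two points of $\bigcup_\CA K_a$ are joined within this set by a path of length at most $C\ell^{-2}/r$. Visit the terminals one after another along such paths, using steps of length at most $\rho/4$. By repeating points, arrange that the indices $k(p)$ differ by at least three. This gives the first property and the bound on $n$. Now move each of the other $z_k$ in turn by at most $\rho/4$, so that it avoids the $6$-neighborhoods of the planes $z_{k'}+P$ with $0<|k-k'|\le2$ and $P\in\CG$. This is possible by the choice of $\rho$, and it proves the claim.

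The $k$-th block consists of the planes $P_{k,i}=z_k+P_i$, with base points $z_k+o_i$. For a terminal $p\in P_a$, we identify $P_{k(p),i(p)}$ with the old plane $P_a$. Every other pair $(k,i)$ is a new index. We translate each new plane and its base point by a generic vector of length at most $\frac1{10}$, so that any two planes meet in at most one point. For a new index, $K_a$ is the base point, and it is the only center of that plane.

For $e\in E$ and $|k-k'|\le1$, introduce a junction $(e,k,k')$ from $P_{k,e^+}$ to $P_{k',e^-}$. These junctions form $E'$. Their points satisfy
\[
x_{e,k,k'}\in(z_k+Z_e)\cap(z_{k'}+Z_e).
\]
Consider the junctions belonging to a fixed pair $(k,i)$. They lie within distance $C$ of its base point. Two with different $e$ are at least $5$ apart by Lemma~\ref{block}(3). Two with the same $e$ lie on parallel planes from different blocks among $k-1,k,k+1$, and these planes are more than $5$ apart. On an old plane, junctions belonging to different terminals are at least $cs_a-C$ apart. This proves (2). Since each $K'_a$ contains its junction points and the block is connected, (1) follows as well.

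\emph{Step 3: flows on the chain.} Let $\sigma_{k,i}(q)\in H(P_{k,i})^*$ be the contribution of the junctions belonging to the pair $(k,i)$. We show that for every balanced family $(\xi_{k,i})$ there is a flow $q$, depending linearly on it, with
\begin{equation}\label{chain}
\sigma_{k,i}(q)=\xi_{k,i}\ \text{ for all }k,i,\qquad|q|\le Cr^{-4}|\xi|.
\end{equation}
Define $\Lambda_k\in\FM^*$ by $\Lambda_k(\mu)=\sum_{k'\le k}\sum_i\xi_{k',i}(\mu)$, so that $\Lambda_0=\Lambda_n=0$. We have $n\le r^{-2}$, the chain has diameter at most $C/r$, and every $\mu\in\FM$ has degree at most two. Hence
\[
|\Lambda_k(\mu)|\le Cr^{-4}|\xi|\sup_{z_k+B_1}|\mu|.
\]
Use Lemma~\ref{block}(2) to choose $q_{e,k,k+1}$ so that $\sum_eq_{e,k,k+1}\delta_{x_{e,k,k+1}}=\Lambda_k$ on $\FM$, and put $q_{e,k+1,k}=0$. As a functional on $\FM$, the total contribution of these junctions to the $k$-th block is $\Lambda_k-\Lambda_{k-1}=\sum_i\xi_{k,i}$. After subtracting their contributions from $\xi$, we are thus left with a balanced family on each block. Lemma~\ref{block}(1) supplies the remaining values $q_{e,k,k}$, and \eqref{chain} follows.

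Next we construct $q^0$. Put $q^0_{e,k+1,k}=1$. By Lemma~\ref{block}(2), choose $q^0_{e,k,k+1}\in[\frac12,2]$ so that
\[
\sum_eq^0_{e,k,k+1}\delta_{x_{e,k,k+1}}=\sum_e\delta_{x_{e,k+1,k}}\quad\text{on }\FM.
\]
These junctions contribute a balanced family of norm at most $C$ to each block. Cancel it by Lemma~\ref{block}(1), and add a large fixed multiple of the positive flow from the same statement. We obtain
\begin{equation}\label{positive}
q^0\in[\tfrac12,C]^{E'},\qquad\sigma_{k,i}(q^0)=0\ \text{ for all }k,i.
\end{equation}

\emph{Step 4: potentials.} Let $f$ be balanced with $\|f\|_\CY\le1$. We first remove it from the old balls. For old $a$, let $\chi_a$ be a cutoff with bounded derivatives, equal to one on $K_a$ and supported within distance one of it. Put $w'_a=\chi_a(\Phi*f_a)$ for old $a$ and $w'_a=0$ for new $a$. The family $\tilde f=f-\Delta w'$ vanishes on the old balls. It is balanced, since each $\mu\in\FM$ is harmonic on each plane. As $|\Phi*f_a|\le Cr^{-2}$, the Schauder estimates give
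\[
\|w'\|_\CX+\|\tilde f\|_\CY\le Cr^{-2}.
\]

Partition $K'_a\setminus K_a$ into measurable sets $V_y$ according to the nearest center $y$. For $x\in P_a$ we have
\begin{equation}\label{compare}
1+\frac{|x-y|}{s_a}\ge\tfrac12\varpi_a(x)\ \text{ for all centers }y,\qquad
1+\frac{|x-y|}{s_a}\le3\varpi_a(x)\ \text{ if }x\in V_y.
\end{equation}
Define $\xi_y(h)=-\int_{V_y}\tilde f_ah$ for $h\in H(P_a)$. If $|h|\le1$ within distance $s_a$ of $y$, then $|h|\le C\varpi_a^N$ on $V_y$. Since $V_y$ has volume at most $Cr^{-m}$, it follows that $|\xi_y(h)|\le Cr^{-m-2}$.

On a new plane let $\xi_{k,i}=\xi_y$. For an old center, write $\xi_y$ as in \eqref{quad} and let $\xi_{k(p),i(p)}=t_p\delta_p$. This family is balanced. By \eqref{chain} it is realized by a flow with
\[
|q|\le Cr^{-m-6}.
\]
Assign each junction on an old plane to the center of its terminal, and each junction on a new plane to the center of that plane. Let $f_y$ be the sum of $\mathbf 1_{V_y}\tilde f_a$ and the terms of $\Theta(q)_a$ assigned to $y$. By \eqref{mean}, the function $f_y$ annihilates $H(P_a)$. It is supported within distance $3s_a/\ell$ of $y$, and
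\[
|f_y(x)|\le Cr^{-m-6}(1+|x-y|/s_a)^{-N}.
\]
Put $w''_a=\Phi*(\tilde f_a+\Theta(q)_a)=\sum_y\Phi*f_y$. Lemma~\ref{multipole} and \eqref{compare} give
\[
|w''_a|\le C\ell^{2-2m}\cdot s_a^2\ell^{-m}\cdot r^{-m-6}\,\varpi_a^{-N}\le Cr^{-m-9}\varpi_a^{-N}.
\]
The weight varies by a bounded factor on balls of radius three. So the interior Schauder estimates give $\|w''\|_\CX\le Cr^{-m-9}$, and $w=w'+w''$ satisfies (4). Every step is linear in $f$. Every step is also continuous for uniform convergence, because on an old plane
\[
\tilde f_a=(1-\chi_a)f_a-2\nabla\chi_a\cdot(\nabla\Phi*f_a)-(\Delta\chi_a)\,\Phi*f_a.
\]
Finally, by \eqref{positive} the estimate of $w''$ applies with $\tilde f=0$ and $q=q^0$. This proves (3).
\end{proof}

\section{\textbf{Non-uniqueness of compactly supported calibrated currents}}

\subsection{Proof of Theorem~\ref{main}}
Fix
\[
N=4(m+9)\kappa^{-3}.
\]
Let $\ell_0>0$ be small, and define
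\[
r_j=\ell_{j+1}=\ell_j^{4m},\qquad\eps_j=r_j^{2(m+9)/\kappa}\qquad(j\ge0).
\]
These choices give
\begin{equation}\label{exponents}
r_j^{-m-9}=\eps_j^{-\kappa/2},\qquad\eps_{j+1}=\eps_j^{4m},\qquad\ell_j^N=\eps_{j+1}^2.
\end{equation}
The constants below are independent of $j$ and $\ell_0$. We decrease $\ell_0$ finitely many times.

\subsubsection{The discs}
Start with a copy $(P_a)_{a\in\CA_0}$ of the planes of the block, shrunk so that its junction points lie in $B_{1/2}$. Put $K_a^0=P_a\cap\overline{B_1}$. This is an $\ell_0$-configuration. For $\lambda\in\FM$ define a source $\Xi(\lambda)$, equal to $\chi\lambda$ on these planes and to zero on all later ones. By Lemma~\ref{block}(2), no non-zero $\lambda$ vanishes at all the junction points. So, for a fixed norm on $\FM$,
\begin{equation}\label{coercive}
\sum_{a\in\CA_0}\int_{P_a}\chi\lambda^2\ge c|\lambda|^2.
\end{equation}
The junctions of this initial block play no further role.

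Given an $\ell_j$-configuration $(K_a^j)_{a\in\CA_j}$, apply Proposition~\ref{screen}. Denote the resulting objects by $E_j,\CX_j,\CY_j,\Theta_j,q_j^0,w_j^0$, and put $\CA_{j+1}=\CA'$ and $K_a^{j+1}=K'_a$. We have $C\ell_j^{-6m-2}\le\ell_{j+1}^{-2}$ and $\sum_j\ell_j<1$. Hence these balls form an $\ell_{j+1}$-configuration, and the construction continues.

For fixed $a$ the balls $K_a^j$ are concentric and strictly increasing. If $a\in\CA_0$, their radii are less than $2$, and we choose $\rho_a\in(2,3)$. If $a\in\CA_{j+1}\setminus\CA_j$, their radii are less than
\[
\ell_j^{4m-1}+\sum_{i>j}\ell_i<2\ell_j^{4m-1},
\]
and we choose $\rho_a\in(2\ell_j^{4m-1},3\ell_j^{4m-1})$. Let $D_a\subset P_a$ be the concentric closed disc of radius $\rho_a$. The other planes meet $P_a$ in a countable set, so we can choose $\rho_a$ such that $\partial D_a$ misses all of them. Moreover,
\[
\sum_{a\notin\CA_0}\rho_a^2\le C\sum_j\ell_j^{-6m-2}\ell_j^{8m-2}\le C\sum_j\ell_j^2\le C.
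\]
Since $m-1\ge2$, both $T=\sum_a[[D_a]]$ and its boundary have finite mass. This proves assertion (1).

By Proposition~\ref{screen}(1), for each $j$ the whole of $\spt T$ lies within distance $3\ell_j$ of $\bigcup_{a\in\CA_j}D_a$. Also $\ell_j\le\rho_a$ for $a\in\CA_j$. A point of $\spt T$ belonging to none of the discs is therefore within distance $3\rho_a$ of $D_a$ for infinitely many $a$. As $\sum\rho_a^2<\infty$, these points form an $\CH^2$-null set. This proves assertion (2).

\subsubsection{The potentials}
Choose any sequence $\tau=(\tau_j)$ with $\tau_j\in\{\eps_j,2\eps_j\}$. Our unknown is a sequence $f=(f_j)$ in
\[
\mathcal K=\prod_{j\ge0}\big\{f_j\in\CY_j:\ \|f_j\|_{\CY_j}\le\eps_j^{1+\kappa}\big\}.
\]
Give each factor the topology of uniform convergence. By the Arzel\`a--Ascoli theorem, $\mathcal K$ is a compact convex subset of a Fr\'echet space.

Let $f\in\mathcal K$. By \eqref{coercive} there is a unique $\lambda_j\in\FM$ for which $f_j+\Xi(\lambda_j)$ is balanced. The total volume of the discs is bounded, and the weights equal one on the support of $\Xi(\lambda_j)$. Hence
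\[
|\lambda_j|+\|\Xi(\lambda_j)\|_{\CY_j}\le C\eps_j^{1+\kappa}.
\]
Apply Proposition~\ref{screen}(4) to this balanced source, and add $\tau_j(w_j^0,q_j^0)$ to the result. By \eqref{exponents}, we obtain $(w_j,q_j)$ with
\begin{gather}
\Delta w_j=\Theta_j(q_j)+f_j+\Xi(\lambda_j),\label{linear}\\
|q_j-\tau_jq_j^0|\le C\eps_j^{1+\kappa/2},\qquad\|w_j\|_{\CX_j}\le C\eps_j^{1-\kappa/2}.\label{bounds}
\end{gather}
In particular, the components $q_e$ of $q_j$ lie in $[\eps_j/4,C\eps_j]$.

On each plane $P_a$ with $a\in\CA_{j+1}$, fix a cutoff $\eta_j$ at scale $r_j$. We take it to be supported in $K_a^{j+1}$ and equal to one there, except within distance $r_j$ of the boundary. Put
\[
v_j=\eta_jw_j,\qquad b_j=\Delta v_j-\Delta w_j,\qquad b_{-1}=0.
\]
Every family of functions is taken to be zero on planes where it has not been defined. By \eqref{linear}, $b_j$ vanishes outside the balls $K_a^{j+1}$. On its support, the weight $\varpi_a$ of step $j$ is at least $c/\ell_j$, while that of step $j+1$ equals one. Therefore
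\begin{equation}\label{leftover}
\|b_j\|_{\CY_{j+1}}\le C\ell_j^N=C\eps_{j+1}^2.
\end{equation}

Let $u_j=\sum_{i\ge j}v_i$. For $i>j$ we have
\[
\sup_x[v_i]_{2,r_j,x}\le Cr_i^{-1}\sup_x[v_i]_{2,r_i,x}\le C\eps_i^{1-\kappa}.
\]
Since $\eps_{j+1}^{1-\kappa}=\eps_j^{4m-1}$, the series converges in $C^{2,\alpha}$, uniformly over the planes and over $f\in\mathcal K$. Moreover,
\begin{equation}\label{background}
\sup_x[u_j]_{2,r_j,x}+\sup_x[u_{j+1}]_{2,r_j,x}\le C\eps_j^{1-\kappa/2}.
\end{equation}

For $e\in E_j$, consider the pair of functions $r_j^{-2}u_j(x_e+r_j\,\cdot)$ on the two planes of $e$. By \eqref{background}, its norm is at most $q_e^{1-\kappa}$. Apply Proposition~\ref{neck} to this pair and $q_e$, and put $g_e^\pm(x)=g^\pm((x-x_e)/r_j)$ on $P_{e^\pm}$. Let $g_j$ be the sum of these sources over $E_j$. Propositions~\ref{neck}(1) and \ref{screen}(2) give
\begin{equation}\label{neckerror}
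\|g_j-\Theta_j(q_j)\|_{\CY_j}\le C\eps_j^{1+4\kappa}.
\end{equation}
Every term of $\CQ(u_j)-\CQ(u_{j+1})$ contains a factor $D^2v_j$ and at least two further factors controlled by \eqref{background}. This difference thus belongs to $\CY_j$, and
\begin{equation}\label{cubic}
\|\CQ(u_j)-\CQ(u_{j+1})\|_{\CY_j}\le C\eps_j^{3-3\kappa/2}\le C\eps_j^2.
\end{equation}

Define
\[
\mathcal T(f)_j=g_j-\Theta_j(q_j)-\CQ(u_j)+\CQ(u_{j+1})-b_{j-1}.
\]
By \eqref{leftover}, \eqref{neckerror} and \eqref{cubic}, $\mathcal T$ maps $\mathcal K$ into itself when $\ell_0$ is small.

The map $\mathcal T$ is continuous. Indeed, convergence in $\mathcal K$ implies convergence of each $q_j$ and uniform convergence of each $w_j$. The bounds \eqref{bounds} improve this to convergence in $C^2_{\rm loc}$. So each $u_j$ converges in $C^2$, and Proposition~\ref{neck}(2) applies.

By the Schauder--Tychonoff theorem, $\mathcal T$ has a fixed point. At the fixed point, \eqref{linear} becomes
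\[
\Delta v_j+\CQ(u_j)-\CQ(u_{j+1})=g_j+\Xi(\lambda_j)+b_j-b_{j-1}.
\]
Sum over $j$, and write $u=u_0$ and $\lambda=\sum_j\lambda_j$. The sums converge uniformly and telescope to
\begin{equation}\label{final}
F(u)=\sum_jg_j+\Xi(\lambda).
\end{equation}
On each plane $P_a$, the function $u$ is supported in the interior of $D_a$ and satisfies $\|u\|_{C^2}\le C\eps_0^{1-\kappa/2}$.

\subsubsection{The currents}
Let $e\in E_j$ and $a=e^\pm$. By Proposition~\ref{screen}(2), the ball of radius $2r_j$ about $x_e$ in $P_a$ lies in $K_a^{j+1}$, and it misses $K_a^j$ if $a\in\CA_j$. Consequently these balls are pairwise disjoint on each plane, even for different $j$, and they miss the support of $\Xi(\lambda)$. On such a ball $v_i=0$ for $i<j$. Thus $u=u_j$ there, and \eqref{final} reduces to $F(u)=g_e^\pm$.

Let $\Sigma_e$ be the sum of the two graphs of $u$ over the balls of radius $r_j$ about $x_e$. Proposition~\ref{neck}(3) gives a special Lagrangian integral current $S_e$, supported within distance $2r_j$ of $x_e$, with $\partial S_e=\partial\Sigma_e$. As $S_e$ is calibrated, $\BM(S_e)\le\BM(\Sigma_e)$. Hence the series
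\[
T_\tau=\sum_a\Sigma(u,D_a)+\sum_j\sum_{e\in E_j}(S_e-\Sigma_e)
\]
converges in mass. It defines a compactly supported integral current with Lagrangian tangent planes, and $\partial T_\tau=\partial T$.

By \eqref{final}, $T_\tau$ is special Lagrangian provided that $\lambda=0$. To see that this is so, apply Lemma~\ref{conservation} to the cycle $T_\tau-T$ with $\mu=\lambda$. Together with \eqref{coercive}, this gives
\[
0=T_\tau(\lambda\im\Omega)=\sum_{a\in\CA_0}\int_{P_a}\lambda\big(x+J\nabla u(x)\big)\chi(x)\lambda(x)\,dx\ge\big(c-C\|\nabla u\|_\infty\big)|\lambda|^2.
\]
For $\ell_0$ small, it follows that $\lambda=0$.

\subsubsection{Distinctness}
Fix $a\in\CA_0$. Let $O\subset P_a$ be the open ball $\bigcup_jK_a^j$, with the closed ball of radius $r_j$ about $x_e$ removed for every $j$ and every junction $e\in E_j$ of $P_a$. The removed balls are disjoint and locally finite in this open ball. So $O$ is open and connected, and it does not depend on $\tau$. On $O$, the function $u$ solves the analytic elliptic equation $F(u)=0$, and it is therefore real analytic.

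The restriction of $\nabla u$ to $O$ determines $\tau$. Indeed, for each $j$ choose a junction $e\in E_j$ of $P_a$, and let $B$ be the corresponding removed ball. Since $\im\Omega$ is exact, $\int_BF(u)$ depends only on $\nabla u|_{\partial B}$. By Proposition~\ref{neck}(1) and \eqref{bounds},
\[
\Big|\int_BF(u)\Big|=r_j^m\,(q_j^0)_e\,\tau_j\,\big(1+O(\eps_j^{\kappa/2})\big).
\]
This distinguishes $\tau_j=\eps_j$ from $\tau_j=2\eps_j$.

By analyticity, the graphs over $O$ belonging to different sequences $\tau$ meet in $\CH^m$-null sets. Mass measures add under sums of currents calibrated by the same form. So $\|T_\tau\|$ dominates the area measure of its graph over $O$, whose total mass is at least $\CH^m(O)$. As $\BM(T_\tau)=\BM(T)<\infty$, a given current can equal $T_\tau$ for only finitely many $\tau$. There are $2^{\aleph_0}$ sequences $\tau$, which proves assertion (3). \qed

\medskip
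Corollary~\ref{cycle} follows by taking $T_\tau-T$ for any $\tau$ with $T_\tau\ne T$.

\subsection{Proof of Theorem~\ref{range}}
Let $T$ be calibrated by a constant calibration $\vph$, and let $T'$ be a minimizer with the same boundary. Since $T'(\vph)=T(\vph)=\BM(T)=\BM(T')$, the current $T'$ is calibrated too. So $S=T-T'$ is a compactly supported integral cycle whose tangent spaces are calibrated up to orientation. We note two situations in which $S$ must vanish.

First, suppose that all calibrated subspaces contain a fixed vector $X\ne0$. Then $S(\mathcal L_X\gamma)=S(d\iota_X\gamma)+S(\iota_Xd\gamma)=0$ for every $k$-form $\gamma$. Thus $S$ is invariant under translation along $X$, and so it is zero.

Second, suppose that all calibrated subspaces are complex, for a fixed isometric linear embedding of $\BR^n$ in some $\BC^l$. Alexander's theorem \cite{Ale97} states that a closed locally rectifiable current of bidimension $(p,p)$ is a locally finite integral combination of $p$-dimensional analytic subvarieties. There are no compact subvarieties of positive dimension in $\BC^l$, so again $S=0$.

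If $k=1$ or $k=n-1$, there is just one calibrated subspace, and we are in the first situation. If $k=2$, the normal form of a skew-symmetric matrix shows that the calibrated subspaces are the complex lines of a subspace $V\subset\BR^n$ with an orthogonal complex structure \cite[Section II.7]{HL82}. We are then in the second situation. If $k=n-2$, Hodge duality shows that they are the orthogonal complements of such lines. The first argument applies when $V\ne\BR^n$, and the second when $V=\BR^n$. This proves (1).

If $3\le k\le n/2$, pull $\re\Omega$ back by the orthogonal projection $\BR^n\to\BC^k$ and apply Theorem~\ref{main} in $\BC^k$. Special Lagrangian $3$-planes of $\BC^3\subset\BR^7$ are associative, and special Lagrangian $4$-planes of $\BC^4$ are Cayley \cite[Chapter IV]{HL82}. This proves (2). \qed

\subsection{Sharpness and consequences}

\subsubsection{Cauchy data}\label{cauchy}
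Let $T$ be a compactly supported integral current calibrated by a smooth form $\vph$, and let $X$ be a compactly supported smooth vector field with flow $\phi_t$. The function $t\mapsto\BM(\phi_{t\#}T)-T(\phi_t^*\vph)$ is non-negative and vanishes at $t=0$. Hence
\[
\int\operatorname{div}_TX\,d\|T\|=T(\mathcal L_X\vph)=\partial T(\iota_X\vph).
\]
The currents of Theorem~\ref{main} therefore share their generalized conormal as well as their boundary. So unique continuation from Cauchy data, which underlies \cite{Mor82,DL25}, is false for mass-minimizing currents with general integral boundary.

\subsubsection{Stability}
Let $S$ be any compactly supported special Lagrangian integral current in $\BC^m$, with $m\ge3$. Add to $S$ a small dilation of each $T_\tau$, using the same factor for all $\tau$. We obtain a boundary, arbitrarily close to $\partial S$ in mass, with uncountably many special Lagrangian solutions. Thus the uniqueness proved in \cite{DL25} is unstable in the mass norm, even among calibrated currents.

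\subsubsection{What remains}
Our boundary has infinitely many components. By \cite{DL25}, it cannot be replaced by a closed connected $C^{3,\alpha}$ submanifold. Theorem~\ref{range} does not decide the range $n/2<k\le n-3$, which contains the coassociative calibration. There any two $k$-dimensional linear subspaces share a line, so the isolated junctions used here are not available.

\end{document}
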